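\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hup}{\overline{h}_p}
\newcommand{\hlow}{\underline{h}_p}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Growth rates of periodic points of multidimensional shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in each fixed dimension $d\geq 2$, the possible growth rates of the number of
periodic points of a shift of finite type (SFT). The periodic entropies are the non-negative
numbers that are computably approximable from below, and only the obvious inequality ties them to
the topological entropy. We also find the radii of convergence of Lind's zeta functions, prove a
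gap below the full exponential scale, and classify the growth exponents under this gap. For sofic
and effective subshifts, the periodic entropies are the non-negative $\Pi_3$ numbers.
\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) consists of the colorings of $\ZZ^d$ that avoid finitely many
patterns. Its size can be measured by counting patterns, which gives the topological entropy $h$,
or by counting periodic points. Both growth rates are conjugacy invariants.

In dimension one the two rates are equal \cite[Chapter 4]{LM}, and their possible values are the
non-negative rational multiples of logarithms of Perron numbers \cite{Lind84}.

In higher dimension they can differ, since a nonempty SFT may have no periodic point
\cite{Berger}. The growth of the number of patterns is now well understood, in terms of the
arithmetical hierarchy of real numbers (recalled in Section~\ref{ss:reals}). Hochman and
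Meyerovitch \cite{HM} proved that the entropies are the non-negative $\Pi_1$ numbers. Meyerovitch
\cite{Mey} classified the entropy dimensions, and Callard and Vanier \cite{CV} the surface
entropies.

Less is known about periodic points. Their growth rate was studied by Friedland \cite{Fri,FP} under
the name of \emph{periodic entropy}, and by Lind \cite{Lind96} in connection with the zeta
function. It is compared with $h$ in \cite{Fri,HLL}, and for algebraic actions in \cite{LSV}. The
number of periodic points is one of the topics left open at the end of \cite{Mey}. The closest
result is due to Jeandel and Vanier \cite{JV}: the functions counting the orbits of exact period
$n$ are the unary $\#\mathsf{P}$ functions. There the dimension depends on the function, so the
result does not tell which rates per unit of volume occur. We answer this question in every
dimension.

Call \emph{lattice} a subgroup $L\subseteq\ZZ^d$ of finite index $[L]$. Let $p_L(X)$ be the number
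of points of $X$ invariant under $L$, and let $p_n(X)=p_{n\ZZ^d}(X)$. Logarithms are in base $2$,
and we put $\log 0=0$. We consider the following invariants:
\begin{itemize}
\item the \emph{upper} and \emph{lower periodic entropies}
\[ \hup(X)=\limsup_{n\to\infty}\frac{\log p_n(X)}{n^d},\qquad
   \hlow(X)=\liminf_{n\to\infty}\frac{\log p_n(X)}{n^d}; \]
\item Lind's \emph{growth rate} over all lattices
\[ g(X)=\limsup_{[L]\to\infty}\frac{\log p_L(X)}{[L]}; \]
\item the \emph{surface rate} and the \emph{growth exponent}
\[ h_s(X)=\limsup_{n\to\infty}\frac{\log p_n(X)}{n^{d-1}},\qquad
   \delta(X)=\limsup_{n\to\infty}\frac{\log\max(1,\log p_n(X))}{\log n}. \]
\end{itemize}

Our results are the following. In all of them $d\geq2$ is fixed and subshifts are nonempty.

\begin{theorem}\label{thm:entropy}
There is a $d$-dimensional SFT $X$ with $(\hlow(X),\hup(X),h(X))=(\alpha,\beta,h)$ if and only if
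$0\leq\alpha\leq\beta\leq h$, $\alpha\in\Sigma_2$, $\beta\in\Sigma_1$ and $h\in\Pi_1$.
\end{theorem}

\begin{theorem}\label{thm:zeta}
Let $(\alpha,\beta,h)$ satisfy the conditions of Theorem~\ref{thm:entropy}. The SFT $X$ can be
chosen with $g(X)=g$ if and only if $g\geq\beta$ and
\begin{itemize}
\item for $d\geq3$: $g\in\Sigma_1$;
\item for $d=2$: $g=\beta$, or $g$ is the entropy of a one-dimensional SFT.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:gap}
If a $d$-dimensional SFT $X$ has $\hup(X)=0$, then $\log p_n(X)=O(n^{d-1})$. On $d$-dimensional
SFTs, the finite values of $h_s$ are exactly the non-negative $\Pi_2$ numbers, and the values of
$\delta$ are exactly $d$ and the $\Pi_2$ numbers of $[0,d-1]$.
\end{theorem}

\begin{theorem}\label{thm:sofic}
The values of $\hup$ on $d$-dimensional sofic shifts are exactly the non-negative $\Pi_3$ numbers.
The same holds for effective subshifts.
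\end{theorem}

When $X$ has a periodic point, its zeta function
$\zeta_X(s)=\exp\sum_L p_L(X)s^{[L]}/[L]$ has radius of convergence $2^{-g(X)}$ \cite{Lind96}. By
Theorem~\ref{thm:zeta}, these radii are exactly the $\Pi_1$ numbers of $(0,1]$, for every
$d\geq2$.

Periodic points thus behave differently from patterns in three ways. The entropy of an SFT is
approximable from above, and its periodic entropy from below. The exponents of pattern counts are
dense in $[0,d]$ \cite{Mey}, while those of periodic points avoid $(d-1,d)$. Finally, sofic shifts
have the same entropies as SFTs \cite{HM}, but their periodic entropies reach two levels higher in
the hierarchy. Our examples are not transitive, and we do not treat the problem under mixing
assumptions.

Section~\ref{s:prelim} contains the definitions and a gluing lemma, which is the source of the
nontrivial restrictions above. Section~\ref{s:entropy} proves Theorem~\ref{thm:entropy} and sets
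up the SFT on which all our constructions are based. Sections~\ref{s:zeta}, \ref{s:gap}
and~\ref{s:sofic} prove the other three theorems in order.

\section{Preliminaries}\label{s:prelim}

\subsection{Subshifts}

Let $A$ be a finite alphabet and $e_1,\dots,e_d$ the standard basis of $\ZZ^d$. A \emph{subshift}
is the set of configurations of $A^{\ZZ^d}$ that avoid a given set of finite patterns. It is an
\emph{SFT} if this set can be taken finite, and \emph{effective} if it can be taken recursively
enumerable. A \emph{sofic shift} is the image of an SFT under a symbol-by-symbol map. Sofic shifts
are effective, and they are closed under products, intersections and such maps.

Every SFT is conjugate to a \emph{nearest-neighbor} SFT, whose forbidden patterns are pairs of
adjacent symbols. If $N_m$ is the number of patterns on a cube of side $m$ that contain no
forbidden pair, then \cite{Fri,HM}
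\begin{equation}\label{eq:local}
m^{-d}\log N_m\geq h\quad\text{for all $m$},\qquad\lim_{m\to\infty}m^{-d}\log N_m=h .
\end{equation}

We describe SFTs on product alphabets, and call the coordinates \emph{layers}. Asking that the
value of a layer at $z$ depend only on $z_i$, only on $z_1-z_i$, or only on $(z_1,z_i)$, is a
local rule.

A $k$-dimensional subshift $Y$ has two extensions to dimension $k+1$, in which each hyperplane
orthogonal to $e_{k+1}$ carries a point of $Y$. In the \emph{constant extension} these points are
all equal, and in the \emph{free extension} they are arbitrary. Both operations preserve SFTs and
sofic shifts. The first leaves $p_n$ unchanged, and the second replaces it by $p_n^{\,n}$.

\subsection{Gluing periodic points}

Write $a_L=(\log p_L(X))/[L]$ and $a_n=a_{n\ZZ^d}$. For a linear form $f$ on $\RR^d$, let
$\|f\|=\max_j|f(e_j)|$. The next lemma adapts to arbitrary lattices the classical exchange of
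patterns with a common boundary.

\begin{lemma}\label{lem:glue}
Let $X$ be a nearest-neighbor SFT over $A$ and $L$ a lattice. Let
$f=(f_1,\dots,f_r):\RR^d\to\RR^r$ be linear with $f(L)=\ZZ^r$. For every lattice $M$ with
$L\cap\ker f\subseteq M\subseteq L$,
\[ a_M\geq a_L-\log|A|\sum_{i=1}^r\|f_i\| . \]
\end{lemma}

\begin{proof}
We may assume $p_L\geq1$. Let $F_i$ be the set of $z\in\ZZ^d$ such that the fractional part of
$f_i(z)$ is less than $\|f_i\|$. We have $f_i(\ZZ^d)=\frac1q\ZZ$ for some integer $q$, and
$\|f_i\|$ is a multiple of $1/q$. Since $f_i$ induces a surjective homomorphism
$\ZZ^d/L\to\frac1q\ZZ/\ZZ$, the set $F_i$ is a union of at most $\|f_i\|[L]$ cosets of $L$. Hence
there is a set $E$ of $L$-periodic points of $X$ that all agree on $F=\bigcup_iF_i$, with
\[ \log|E|\geq\log p_L-[L]\log|A|\sum_i\|f_i\| . \]

To each map $\varphi:\ZZ^r/f(M)\to E$ associate the $M$-periodic configuration
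\[ x_\varphi(z)=\varphi\bigl(\floor{f(z)}\bigr)(z), \]
where the integer part is taken in each coordinate. Let $z,z'$ be adjacent sites with
$\floor{f(z)}\neq\floor{f(z')}$. Exchanging them if needed, $\floor{f_i(z)}<\floor{f_i(z')}$ for
some $i$. The fractional part of $f_i(z')$ is then less than $f_i(z')-f_i(z)\leq\|f_i\|$, so
$z'\in F$. Thus $x_\varphi$ agrees on $\{z,z'\}$ with $\varphi(\floor{f(z)})$. This also holds
when $\floor{f(z)}=\floor{f(z')}$, so $x_\varphi\in X$.

Each level set of $\floor{f}$ meets every coset of $L$, so $\varphi\mapsto x_\varphi$ is
injective. As $\ZZ^r/f(M)$ has $[M]/[L]$ elements, we get $p_M\geq|E|^{[M]/[L]}$.
\end{proof}

Take for $f_1,\dots,f_d$ the dual of a basis of $L$, and $M=n\ZZ^d$ with $n$ a large multiple of
$[L]$. This gives
\begin{equation}\label{eq:fat}
a_L\leq\hup(X)+\log|A|\sum_{i=1}^d\|f_i\| .
\end{equation}
In particular, $\hup$ does not change if cubes are replaced by boxes whose sides all tend to
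infinity, as in the definition of \cite{FP}.

\subsection{A deterministic aperiodic tile set}

We fix a set $K$ of Wang tiles that tiles the plane, admits no tiling invariant under a lattice,
and in which a tile is determined by its west and south colors. Up to a reflection, such a set was
constructed by Kari \cite{Kari}. The number $\kappa_n$ of tilings of an $n\times n$ square by $K$
satisfies $1\leq\kappa_n\leq2^{O(n)}$.

\subsection{Computability of real numbers}\label{ss:reals}

We use the hierarchy of Zheng and Weihrauch \cite{ZW}, in the following form. A real number is
$\Sigma_1$, $\Pi_1$, $\Sigma_2$ or $\Pi_2$ if it is respectively the supremum, the infimum, the
lower limit or the upper limit of a computable sequence of rationals. It is $\Pi_3$ if it is
$\Pi_2$ relative to the halting problem. By the limit lemma, this means that it can be written
$\limsup_j\lim_kx_{j,k}$, where $(x_{j,k})$ is a computable family of rationals that is eventually
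constant in $k$ for each $j$.

We will need to slow down computable sequences. Given a computable sequence of rationals
$(x_j)_{j\geq1}$, fix a machine that writes its terms one after the other. Let $\tau_j$ be the
step at which $x_j$ is complete. We call $\tau_1<\tau_2<\cdots$ a \emph{schedule} of the sequence,
and we can make $\tau_1$ as large as we like. Given $\tau\geq\tau_1$, the largest $j$ with
$\tau_j\leq\tau$ can be computed, together with $\tau_j$ and $x_j$, in time polynomial in $\tau$.

\section{Periodic entropy of SFTs and approximation from below}\label{s:entropy}

This section proves Theorem~\ref{thm:entropy}. Lemma~\ref{lem:entropy:direct} shows that the
conditions are necessary. For the converse, we build an SFT whose periodic points are grids
(Lemma~\ref{lem:base}), we select grids by a computation (Lemma~\ref{lem:select}), and we fill a
prescribed fraction of each cell with patterns of entropy $h$ (Lemma~\ref{lem:entropy:converse}).

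\begin{lemma}\label{lem:entropy:direct}
For every SFT $X$ there is a constant $C$ such that $\hup(X)=\sup_n(a_n-C/n)$. Moreover
$\hlow(X)\in\Sigma_2$, $\hup(X)\in\Sigma_1$, $h(X)\in\Pi_1$ and
$0\leq\hlow(X)\leq\hup(X)\leq h(X)$.
\end{lemma}

\begin{proof}
Assume that $X$ is nearest-neighbor and let $C=d\log|A|$. By \eqref{eq:fat},
$a_n-C/n\leq\hup(X)$ for all $n$, and the upper limit of the left-hand side is $\hup(X)$. This
proves the formula. Since $p_n$ is computable, $\hup(X)\in\Sigma_1$ and $\hlow(X)\in\Sigma_2$. By
\eqref{eq:local}, $h(X)\in\Pi_1$, and $p_n\leq N_n$ gives $\hup(X)\leq h(X)$.
\end{proof}

The next lemma uses a technique of Jeandel and Vanier \cite{JV}: a deterministic aperiodic tiling
is cut along marked lines, and its pieces are made identical by copying their borders. We give a
full proof, because we also need to control the points that are not periodic.

\begin{lemma}\label{lem:base}
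There is a $d$-dimensional SFT $B$ with binary layers $s_1,\dots,s_d$ and $t_2,\dots,t_d$, where
$s_i$ depends only on $z_i$ and $t_i$ only on $z_1-z_i$, with the following properties. Denote by
$S_i,T_i\subseteq\ZZ$ the sets of values of $z_i$ and of $z_1-z_i$ for which these layers equal $1$.
\begin{enumerate}
\item In a point of $B$, either every $S_i$ has at most one element, or there are $n\geq2$ and
$o\in\ZZ^d$ with $S_i=o_i+n\ZZ$ and $T_i=o_1-o_i+n\ZZ$ for all $i$. In the second case we speak of
a \emph{grid point of size $n$}.
\item Every periodic point of $B$ is a grid point.
\item For $n\geq2$ there are exactly $n^d\kappa_n$ grid points of size $n$. Their stabilizer is
$n\ZZ^d$.
\item $B$ has $2^{O(N)}$ patterns on a cube of side $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The SFT has two components.

\emph{The grid.} Besides the layers $s_i$ and $t_i$, take for $2\leq i\leq d$ a binary layer $c_i$
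that depends only on $(z_1,z_i)$. The rules are, for all $z$ and all $i\geq2$:
\begin{itemize}
\item[(G1)] $s_1(z)+s_i(z)+t_i(z)\neq2$;
\item[(G2)] $c_i(z)-c_i(z-e_1)=t_i(z)-s_1(z)$ and $c_i(z)-c_i(z-e_i)=s_i(z)-t_i(z-e_i)$;
\item[(G3)] $s_1(z)s_1(z+e_1)=0$.
\end{itemize}
Rule (G1) says that
\[ S_1-S_i\subseteq T_i,\qquad S_1-T_i\subseteq S_i,\qquad S_i+T_i\subseteq S_1 . \]
Suppose that $S_1$ has at least two elements. Then each $T_i$ is nonempty, since otherwise $c_i$
would drop twice along $e_1$ without rising. After a translation, $0$ belongs to $S_1$ and to
every $T_i$. The three inclusions then show that $S_1=S_i=T_i$ and that this set is closed under
differences. So it equals $n\ZZ$, and $n\geq2$ by (G3). Next, suppose that some $S_i$ with
$i\geq2$ has at least two elements. The second equation of (G2) shows that $T_i$ is nonempty, so
$S_1\supseteq S_i+T_i$ has at least two elements. This proves (1).

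When $S_i=T_i=n\ZZ$, rule (G2) determines $c_i$ up to a constant, and it is satisfied by
\[ c_i(z)=1+\floor{(z_1-z_i)/n}-\floor{z_1/n}+\floor{z_i/n} . \]
This function takes exactly the values $0$ and $1$, so it is the only binary solution. The first
component therefore has exactly $n^d$ grid points of size $n$.

\emph{Word layers.} The following device will be used several times. A \emph{word layer} $w$ over
an alphabet $D$ consists of layers $w_1,\dots,w_d$ with values in $D$, such that $w_i$ depends
only on $z_i$, and $w_1(z)=w_i(z)$ whenever $t_i(z)=1$. Over a grid point of size $n$, a word
layer amounts to an arbitrary word of $D^n$: the value of $w_i(z)$ is its letter of index
$(z_i-o_i)\bmod n$.

\emph{The background.} Add a layer of tiles of $K$ that depends only on $(z_1,z_2)$, and two word
layers $w,w'$ over the colors of $K$. The rules are:
\begin{itemize}
\item if $s_1(z)=0$, the tile at $z$ matches the tile at $z-e_1$, and otherwise its west color is
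$w_2(z)$;
\item if $s_2(z)=0$, the tile at $z$ matches the tile at $z-e_2$, and otherwise its south color is
$w'_1(z)$.
\end{itemize}
Over a grid point, all the $n\times n$ squares have the same west and south borders, hence the
same tiling. This tiling is arbitrary, and it determines $w$ and $w'$. This proves (3).

In a periodic point that is not a grid point, all the $S_i$ are empty by (1). Its background would
be a periodic tiling by $K$, which proves (2). Finally, a pattern on a cube of side $N$ is
determined by the layers $s_i,t_i,w,w'$, by one value of each $c_i$, and by the first row and
column of tiles. These are $O(N)$ symbols, which proves (4).
\end{proof}

Let $Y$ be an SFT obtained from $B$ by adding layers and rules. A point of $Y$ is a grid point if
its $B$-component is one. The \emph{edges} of a grid point $y$ of size $n$ are the words
$y(v)\,y(v+e_1)\cdots y(v+(n-1)e_1)$ for $v\in o+n\ZZ^d$.

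\begin{lemma}\label{lem:select}
Let $\cR$ be a language over the alphabet of $Y$, decided in linear time by a deterministic
multitape Turing machine. One can add a layer to $Y$ to obtain an SFT $Y[\cR]$ such that:
\begin{enumerate}
\item a grid point of $Y$ lifts to $Y[\cR]$ if and only if all its edges are in $\cR$, and then
the lift is unique, so it has the same stabilizer;
\item a pattern of $Y$ on a cube of side $N$ has at most $2^{O(N^{d-1})}$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard fact that such a language is decided in linear time by a one-dimensional
cellular automaton confined to the $n$ cells of its input \cite{Smith}. The answer appears in the
first cell and stays there. Replacing the automaton by one of its powers, we may assume that $n-1$
steps suffice for all $n\geq2$.

The new layer carries states of this automaton. If $s_2(z)=1$, the state at $z$ is the initial
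state given by the symbol of $Y$ at $z$. Otherwise it is computed by the local rule from the row
parallel to $e_1$ through $z-e_2$. Here the row is cut into separate inputs just before each site
with $s_1=1$. Finally, the state at $z$ must be accepting whenever $s_2(z+e_2)=1$ and $s_i(z)=1$
for all $i\neq2$.

Over a grid point, the first two rules determine the layer, and the third says that every edge is
accepted. On a cube, the layer is determined by the pattern of $Y$ and by its own values at
bounded distance from the boundary.
\end{proof}

\begin{lemma}\label{lem:entropy:converse}
If $(\alpha,\beta,h)$ satisfies the conditions of Theorem~\ref{thm:entropy}, there is a
$d$-dimensional SFT $X$ with a fixed point such that $\hlow(X)=\alpha$, $\hup(X)=g(X)=\beta$ and
$h(X)=h$.
\end{lemma}

\begin{proof}
By \cite{HM} there is a $d$-dimensional SFT of entropy $h$. Take its product with the tilings by
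$K$, extended constantly to dimension $d$. After recoding, we get a nearest-neighbor SFT $Z$ of
entropy $h$ without periodic points. If $\beta=0$, the disjoint union of $Z$ and a fixed point is
a solution. We now assume $\beta>0$.

\emph{The parameters.} Let $N_m$ be the numbers of \eqref{eq:local} for $Z$, with $N_0=1$, and put
$\eta_j=j^{-d}\log N_j$. Choose computable rationals $\alpha_j$ with lower limit $\alpha$, and
computable rationals $\beta_j\geq0$ that are non-decreasing with limit $\beta$. Interleave
$\beta_j$ and $\max(0,\min(\alpha_j,\beta_j))$. This gives a computable sequence $(q_j)$ with
\[ 0\leq q_j\leq\beta,\qquad\liminf_jq_j=\alpha,\qquad\limsup_jq_j=\beta . \]
Since $\eta_j\geq h\geq\beta>0$, we can compute rationals $\rho_j\in[0,1)$ with
$q_j-1/j\leq\rho_j^d\,\eta_j\leq q_j$. Let $(\tau_j)$ be a schedule of $(\rho_j)$. We say that $n$
is at \emph{stage} $j$ if $2^{\tau_j}\leq n<2^{\tau_{j+1}}$, and in this case we put
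\[ m(n)=j\floor{\rho_jn/j}<n,\qquad\omega_n=n^{-d}\log N_{m(n)} . \]
The integer $m(n)$ is computable in time polynomial in $\log n$. A cube of side $m(n)$ splits into
cubes of side $j$. Together with \eqref{eq:local}, this gives
\[ (m(n)/n)^d\,h\leq\omega_n\leq(m(n)/n)^d\,\eta_j\leq q_j . \]
We have $\eta_j\to h$ and $\rho_j-m(n)/n\leq j2^{-j}$. Hence, uniformly over $n$ at stage $j$,
\begin{equation}\label{eq:omega}
q_j-o(1)\leq\omega_n\leq q_j\qquad(j\to\infty).
\end{equation}

\emph{The SFT.} We obtain $Y$ by adding two components to $B$:
\begin{itemize}
\item a binary word layer $u$, with the rule that $u_i(z-e_i)=0$ and $u_i(z)=1$ imply $s_i(z)=1$;
\item a layer that carries a symbol of $Z$ where $u_1=\dots=u_d=1$ and a blank elsewhere, and in
which adjacent symbols of $Z$ obey the rules of $Z$.
\end{itemize}
Let $\cR$ consist of the words of length $n\geq2^{\tau_1}$ whose layer $u_1$ reads
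$1^{m(n)}0^{n-m(n)}$. It is decidable in linear time. Put $X'=Y[\cR]$.

A grid point of $X'$ of size $n\geq2^{\tau_1}$ is given by a grid point of $B$ and, in each cell
of the grid, by one of $N_{m(n)}$ patterns. These choices are independent, because $m(n)<n$. By
Lemmas~\ref{lem:base} and~\ref{lem:select},
\begin{equation}\label{eq:count}
p_L(X')=\sum_{n\geq2^{\tau_1},\ L\subseteq n\ZZ^d}n^d\kappa_n\,2^{\omega_n[L]} .
\end{equation}

\emph{Periodic points.} In \eqref{eq:count} we have $n\leq[L]^{1/d}$ and $\omega_n\leq\beta$. So
$\log p_L(X')\leq\beta[L]+O([L]^{1/d})$, and $\hup(X')\leq g(X')\leq\beta$. On the other hand
$a_n\geq\omega_n$ for all large $n$. By \eqref{eq:omega}, $\hup(X')\geq\beta$ and
$\hlow(X')\geq\alpha$. If $n$ is a large prime and $L=n\ZZ^d$, the sum has a single term, so
$a_n=\omega_n+O(n^{1-d})$. Every stage contains a prime by Bertrand's postulate. Hence
$\hlow(X')=\alpha$.

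\emph{Entropy.} We show that $h(X')\leq h$. By the variational principle, it is enough to bound
the entropy of an ergodic measure $\mu$ on $X'$. All the layers except the one carrying $Z$ have
together at most $2^{O(N^{d-1})}$ possibilities on a cube of side $N$, once this layer is fixed.
The grid points of size $n$ thus form a subshift of entropy $\omega_n\leq h$, and we are done if
it carries $\mu$ for some $n$.

Otherwise, every $S_i$ has almost surely at most one element, so it is almost surely empty by
Poincar\'e recurrence. Then $u_i$ is non-increasing along $e_i$, so it is almost surely constant,
again by recurrence. Thus $\mu$ is carried by the subshift in which the layer of $Z$ is either
entirely blank or a point of $Z$. This subshift has entropy at most $h$.

The disjoint union of $X'$, $Z$ and a fixed point has all the required properties.
\end{proof}

\section{Growth over all lattices and the zeta function}\label{s:zeta}

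We now prove Theorem~\ref{thm:zeta}. The rate $g$ can exceed $\hup$ because of lattices that
contain a short vector. In the plane, these lattices only see one-dimensional SFTs.

\begin{lemma}\label{lem:zeta:direct}
For every SFT $X$ we have $g(X)\geq\hup(X)$ and $g(X)\in\Sigma_1$. If $d=2$ and $g(X)>\hup(X)$,
then $g(X)$ is the entropy of a one-dimensional SFT.
\end{lemma}

\begin{proof}
The inequality is clear. Assume that $X$ is nearest-neighbor, and let $L$ be a lattice. The linear
forms that are integral on $L$ form a Euclidean lattice of covolume $1/[L]$. By Minkowski's
theorem, it contains a nonzero form $f$ with $\|f\|\leq[L]^{-1/d}$. Dividing $f$ by an integer, we
may assume $f(L)=\ZZ$. Apply Lemma~\ref{lem:glue} to $M=\{v\in L:f(v)\in k\ZZ\}$ and let
$k\to\infty$. We get $g(X)\geq a_L-[L]^{-1/d}\log|A|$. Therefore
\[ g(X)=\sup_L\bigl(a_L-[L]^{-1/d}\log|A|\bigr)\in\Sigma_1 . \]

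Now let $d=2$ and $g(X)>\hup(X)$. Take lattices $L_j$ with $[L_j]\to\infty$ and
$a_{L_j}\to g(X)$. Each has a reduced basis $(v_j,w_j)$, for which $|v_j|\leq|w_j|$ and
$|v_j||w_j|\leq2[L_j]$. The forms of the dual basis have Euclidean norms $|w_j|/[L_j]$ and
$|v_j|/[L_j]$, both at most $2/|v_j|$. By \eqref{eq:fat},
\[ a_{L_j}\leq\hup(X)+4\log|A|/|v_j| . \]
So $(v_j)$ is bounded, and along a subsequence it is a constant vector $v$.

Write $v=kv'$ with $k\geq1$ and $(v',v'')$ a basis of $\ZZ^2$. To a point $x\in X$ invariant under
$v$, associate the sequence $y_m=(x(mv''+iv'))_{0\leq i<k}$, for $m\in\ZZ$. These sequences form a
one-dimensional SFT $Y$. An $L_j$-periodic point is determined by $[L_j]/k$ consecutive letters of
$y$, so $g(X)\leq h(Y)/k$. Conversely, the lattice spanned by $v$ and $mv''$ has index $km$ and
fixes $p_m(Y)$ points, so $g(X)\geq h(Y)/k$. Finally, $h(Y)/k$ is the entropy of a one-dimensional
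SFT: present $Y$ by a graph and replace each edge by a path of length $k$.
\end{proof}

\begin{lemma}
Every quadruple $(\alpha,\beta,h,g)$ allowed by Theorem~\ref{thm:zeta} is realized by a
$d$-dimensional SFT.
\end{lemma}

\begin{proof}
Let $X$ be given by Lemma~\ref{lem:entropy:converse}. It is a solution if $g=\beta$. Otherwise,
take a $(d-1)$-dimensional SFT $Y$ with $g(Y)=g$. For $d=2$, this is any SFT of entropy $g$. For
$d\geq3$, apply Lemma~\ref{lem:entropy:converse} to $(0,g,\lceil g\rceil)$ in dimension $d-1$.

Let $Y'$ be the constant extension of $Y$. It has zero entropy, and $\log p_n(Y')=O(n^{d-1})$. If
$L'$ is the projection of a lattice $L$ to $\ZZ^{d-1}$, then $p_L(Y')=p_{L'}(Y)$ and
$[L']\leq[L]$. Consider a sequence of lattices with $[L]\to\infty$. If $[L']$ stays bounded, the
ratio $(\log p_L(Y'))/[L]$ tends to $0$. If $[L']\to\infty$, its upper limit is at most $g(Y)$. So
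$g(Y')\leq g(Y)$, and the lattices $L'\times\ZZ$ give equality. The disjoint union of $X$ and $Y'$
is a solution.
\end{proof}

\section{SFTs with zero periodic entropy}\label{s:gap}

In this section we prove Theorem~\ref{thm:gap}. The restrictions are again a consequence of
gluing.

\begin{lemma}
If an SFT $X$ has $\hup(X)>0$, then $\delta(X)=d$ and $h_s(X)=\infty$. If $\hup(X)=0$, then
$\log p_n(X)=O(n^{d-1})$, $\delta(X)\leq d-1$, and both $h_s(X)$ and $\delta(X)$ are $\Pi_2$.
\end{lemma}

\begin{proof}
The first statement follows from the definitions and from $p_n\leq|A|^{n^d}$. If $\hup(X)=0$,
Lemma~\ref{lem:entropy:direct} gives $a_n\leq C/n$ for all $n$. Both invariants are upper limits
of computable sequences.
\end{proof}

For the converse, one grid of size $n$ is not enough, since its background alone may contribute a
term of order $n$ to $\log p_n$. We obtain a long period from several small grids of coprime
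sizes.

Fix integers $r\geq2$ and $\ell\geq1$, and distinct odd primes $\pi_2,\dots,\pi_r$. Consider the
integers $\tau$ with $2^{\tau-1}\geq\max_i\pi_i$. Put $n_1(\tau)=2^\tau$, and for $i\geq2$ let
$n_i(\tau)$ be the largest power of $\pi_i$ that is at most $2^{\tau-1}$. Let
$N(\tau)=\prod_in_i(\tau)$. We have $n_i(\tau)=\Theta(2^\tau)$ and $N(\tau)=\Theta(2^{r\tau})$.

\begin{lemma}\label{lem:coprime}
Let $\cT$ be a set of such integers $\tau$, and let integers $0\leq k_i(\tau)\leq n_i(\tau)$ be
given for $\tau\in\cT$. Assume that membership in $\cT$ and the $k_i(\tau)$ are computable in time
polynomial in $\tau$. Then there is a two-dimensional SFT $X$ such that
\[ p_n(X)=\sum_{\tau\in\cT,\ N(\tau)\mid n}P_\tau,\qquad\text{where}\quad
   0\leq\log P_\tau-\ell\prod_{i=1}^rk_i(\tau)\leq O(2^\tau). \]
\end{lemma}

\begin{proof}
Let $Y$ have the following components:
\begin{itemize}
\item $r$ independent copies of $B$, the $i$-th one having its own binary word layer $u^{(i)}$;
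\item two layers $x_1,x_2$ with values in $\{0,1\}^\ell$, where $x_j$ depends only on $z_j$. They
are equal wherever the layers $t_2$ of all $r$ copies equal $1$. Moreover $x_1=0$ wherever some
$u^{(i)}_1$ equals $0$.
\end{itemize}
We apply Lemma~\ref{lem:select} to the first copy of $B$. The language $\cR$ consists of the words
of length $2^\tau$, with $\tau\in\cT$, such that:
\begin{itemize}
\item the layer $u^{(1)}_1$ reads $1^{k_1}0^{n_1-k_1}$;
\item for $i\geq2$, the layer $s_1$ of the $i$-th copy has at least two marks, and $u^{(i)}_1$
reads $1^{k_i}0^{n_i-k_i}$ from the first mark (included) to the second (excluded).
\end{itemize}
Here $n_i$ and $k_i$ stand for $n_i(\tau)$ and $k_i(\tau)$. This language is decidable in linear
time. Put $X=Y[\cR]$.

In a periodic point of $Y$, all $r$ copies are grid points. A grid of size at most $2^{\tau-1}$
has two marks in every window of length $2^\tau$. So the point lifts to $X$ if and only if, for
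some $\tau\in\cT$ and every $i$, the $i$-th grid has size $n_i$ and word $1^{k_i}0^{n_i-k_i}$.

Fix such a $\tau$ and let $N=N(\tau)$. By the Chinese remainder theorem, all the layers $t_2$
equal $1$ exactly when $z_1-z_2$ lies in one residue class modulo $N$. Hence $x_1$ has period $N$
and determines $x_2$. By the same theorem, $x_1$ is free on exactly $\prod_ik_i$ residues modulo
$N$. So the points associated with $\tau$ have stabilizer $N\ZZ^2$, and their number is
\[ P_\tau=2^{\ell\prod_ik_i}\prod_{i=1}^rn_i^2\kappa_{n_i} . \qedhere \]
\end{proof}

\begin{lemma}
Every non-negative $\Pi_2$ number is the surface rate of a $d$-dimensional SFT. The number $d$ and
every $\Pi_2$ number of $[0,d-1]$ are growth exponents of $d$-dimensional SFTs.
\end{lemma}

\begin{proof}
We start with $d=2$. The sum in Lemma~\ref{lem:coprime} has at most $\log n$ terms, and each has
$N(\tau)\leq n$. So if $\log P_\tau\leq\psi(N(\tau))$ for all $\tau\in\cT$, with $\psi$
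non-negative and non-decreasing, then $\log p_n\leq\psi(n)+\log\log n$. We also have
$p_{N(\tau)}\geq P_\tau$.

Let $\gamma\geq0$ be $\Pi_2$. Take $r=2$ and $\ell>\gamma$, and write $\gamma=\limsup_j\gamma_j$
with computable rationals $\gamma_j\in[0,\ell]$. Let $\cT=\{\tau_j\}$ be a schedule of this
sequence. For $\tau=\tau_j$, put $k_1=\floor{\gamma_jn_1/\ell}$ and $k_2=n_2$. Then
$\log P_{\tau_j}=(\gamma_j+o(1))N(\tau_j)$. This gives $h_s(X)\geq\gamma$. The functions
$\psi(n)=(\gamma+\varepsilon)n+C_\varepsilon$ give the opposite inequality.

Next let $\gamma\in(0,1]$ be $\Pi_2$. Take $\ell=1$ and $r>1/\gamma$, and write
$\gamma=\limsup_j\gamma_j$ with computable rationals $\gamma_j\in[1/r,1]$. Again let
$\cT=\{\tau_j\}$ be a schedule. For $\tau=\tau_j$, put $k_i=\min(n_i,2^{\floor{\gamma_j\tau}})$.
Then $\prod_ik_i=\Theta(N(\tau)^{\gamma_j})$ and $2^\tau=O(N(\tau)^{\gamma_j})$, so
$\log P_{\tau_j}=\Theta(N(\tau_j)^{\gamma_j})$. This gives $\delta(X)\geq\gamma$. The functions
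$\psi(n)=C_\varepsilon n^{\gamma+\varepsilon}$ give the opposite inequality.

Now let $d$ be arbitrary. A free extension preserves $h_s$, and adds $1$ to $\delta$ when
$\delta>0$. A constant extension preserves $\delta$. With $d-2$ extensions we thus obtain all the
surface rates, and all the $\Pi_2$ exponents of $(0,d-1]$. The exponents $0$ and $d$ are those of
a fixed point and of the binary full shift.
\end{proof}

\section{Periodic entropy of sofic and effective subshifts}\label{s:sofic}

It remains to prove Theorem~\ref{thm:sofic}. One direction is immediate.

\begin{lemma}
If $X$ is effective, then $\hup(X)\in\Pi_3$.
\end{lemma}

\begin{proof}
With an oracle for the halting problem, we can decide whether a given periodic configuration
contains a forbidden pattern. So $p_n(X)$ is computable relative to this oracle.
\end{proof}

For the converse, we want all the squares of a periodic grid to carry the same data, so that no
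gluing is possible. A square of side $n$ can only pass $O(n)$ bits to its neighbor. We therefore
compare a single column in each row of squares, and choose this column in a hidden layer that is
not periodic. This layer is provided by the following theorem.

\begin{theorem}[\cite{AS,DRS}]\label{thm:simulation}
The constant extension of a one-dimensional effective subshift is sofic.
\end{theorem}

\begin{lemma}
Every $\Pi_3$ number $\gamma\geq0$ equals $\hup(X)$ for some $d$-dimensional sofic shift $X$.
\end{lemma}

\begin{proof}
Free extensions preserve $\hup$, so we may assume $d=2$.

\emph{The parameters.} Fix an integer $\ell>\gamma$. The number $\sqrt{\gamma/\ell}$ is $\Pi_3$,
so it equals $\limsup_j\lim_k\rho_{j,k}$ for a computable family of rationals
$\rho_{j,k}\in[0,1]$ that is eventually constant in $k$. Fix a computable bijection between the
integers $n\geq2$ and the pairs $(j,k)$, and put $m(n)=\floor{\rho_{j,k}n}$. Call $n$ \emph{good}
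if $k$ is the least index from which the sequence $\rho_{j,\cdot}$ is constant. The integers that
are not good form a recursively enumerable set. Each $j$ corresponds to exactly one good $n$, so
\begin{equation}\label{eq:good}
\limsup_{n\to\infty,\ n\text{ good}}\ell\,m(n)^2/n^2=\gamma .
\end{equation}

For $n\geq2$ and $q\geq1$, compute an integer $F(n,q)$ such that the points $iq\sqrt2$, for
$0\leq i<F(n,q)$, cut the circle $\RR/n\ZZ$ into arcs of length less than $1$. Then
$b\mapsto\floor{b\sqrt2}\bmod n$ takes all $n$ values on any $F(n,q)$ consecutive terms of a
progression of difference $q$.

\emph{An effective subshift.} We define a one-dimensional subshift $E$ with three binary layers
$(s,u,\mu)$. An \emph{$n$-block} is an interval of length $n\geq2$ that starts at a $1$ of $s$ and
ends just before the next one. We require that:
\begin{itemize}
\item $n$-blocks occur only for good $n$;
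\item on an $n$-block, $u$ reads $1^{m(n)}0^{n-m(n)}$, and $\mu$ has exactly one $1$, whose
position in the block is said to be \emph{selected};
\item for every $q$, in a run of consecutive $n$-blocks, any $F(n,q)$ blocks whose indices form a
progression of difference $q$ select all $n$ positions.
\end{itemize}
The finite words violating these conditions can be enumerated, so $E$ is effective. For every good
$n$, it contains a point made of $n$-blocks, in which block number $b$ selects
$\floor{b\sqrt2}\bmod n$.

\emph{The sofic shift.} The visible components are $B$, a binary word layer $u$, and a data layer
$x$ with values in $\{0,1\}^\ell$ that vanishes unless $u_1=u_2=1$. The hidden components are:
\begin{itemize}
\item for $i=1,2$, a binary layer $\mu_i$ that depends only on $z_i$, such that $(s_i,u_i,\mu_i)$
read along $e_i$ is a point of $E$;
\item a binary layer $\nu$, with $\nu(z)=\nu(z-e_2)$ unless $s_2(z)=1$, and $\nu(z)=\mu_2(z)$
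whenever $t_2(z)=1$;
\item a layer that depends only on $z_2$ and equals $x$ wherever $\nu=1$;
\item copies of the last two layers, with the roles of the two coordinates exchanged.
\end{itemize}
The first condition is sofic by Theorem~\ref{thm:simulation}, and the others are local. So the
projection $X$ onto the visible components is sofic.

Consider a grid point of $X$ of size $n$, together with a choice of hidden layers. Then $n$ is
good, and the data of each square is supported in an $m(n)\times m(n)$ corner. Let $j(b)$ be the
position selected by $\mu_2$ in the $b$-th row of squares. Each column of a square meets the
diagonal exactly once, so $\nu$ marks column $j(b)$ in every square of row $b$. The third hidden
layer then says exactly that all the squares of row $b$ have the same data in column $j(b)$.

\emph{Periodic points.} A periodic point of $X$ is a grid point by Lemma~\ref{lem:base}. Let $n$
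be its size, and choose $q$ such that it is invariant under $qn\ZZ^2$. Fix a row of squares $b$
and a column $j$. By the definition of $E$, there is $b'\equiv b\pmod q$ with $j(b')=j$. Rows $b$
and $b'$ carry the same data, so all the squares of row $b$ agree on column $j$. Hence
horizontally adjacent squares carry the same data. By symmetry, so do vertically adjacent ones.

Conversely, take a grid point of $B$ of good size $n$, the word $1^{m(n)}0^{n-m(n)}$, and the same
data in every square. It admits hidden layers, with the selection $\floor{b\sqrt2}\bmod n$ in both
directions. Therefore
\[ p_N(X)=\sum_{n\mid N,\ n\text{ good}}n^2\kappa_n\,2^{\ell m(n)^2} . \]
Taking $N$ good and using \eqref{eq:good}, we get $\hup(X)\geq\gamma$. For every $\varepsilon>0$,
each term is at most $C_\varepsilon2^{(\gamma+\varepsilon)N^2}$, and there are at most $N$ terms.
So $\hup(X)=\gamma$.
\end{proof}

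\end{document}
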